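\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.2cm}{0.2cm}$}

\title{The Evaluation Complexity of Minimizing\\ Integrally Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proximity-scaling algorithm of Moriguchi, Murota, Tamura and Tardella
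minimizes an integrally convex function of $n$ variables, on a domain of
size $K$, with $2^{O(n^{2}\log n)}\log K$ function evaluations.
We prove that $3^{n}+(2^{n}+\log K)\poly(n)$ evaluations suffice, while
$\max(3^{n}-1,\log_{2}K-1)$ are necessary.
Thus the exponential cost is paid once, not at every scale, and its leading
term is exactly $3^{n}$.
For functions defined on a given box the complexity is $2^{n}+\log K$ up to
a factor polynomial in $n$.
No additive bound of this kind holds for general convex-extensible functions.
The main step is a method that minimizes over a coset of a scaled lattice
with polynomially many evaluations, although scaling destroys integral
convexity.
\end{abstract}

\section{Introduction}
\label{SCintro}

Scaling algorithms in discrete optimization solve a problem on a sequence
of finer and finer lattices. For a function
$f:\ZZ^{n}\to\RR\cup\{+\infty\}$ whose effective domain
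$\dom f=\{x\mid f(x)<+\infty\}$ has $\ell_{\infty}$-diameter at most $K$,
there are about $\log_{2}K$ phases. The total cost is therefore the product
of $\log_{2}K$ and the cost of a phase. For L$^{\natural}$-convex and
M$^{\natural}$-convex functions a phase takes polynomial time \cite{Mur03}.

These two classes, and most others in discrete convex analysis, are
contained in the class of \emph{integrally convex} functions of Favati and
Tardella \cite{FT90}. The definition is recalled in Section~\ref{SCic}, and
\cite{MT23} is a survey. Moriguchi, Murota, Tamura and Tardella
\cite{MMTT19} extended the scaling approach to this class by means of the
following proximity theorem. For a positive integer $\alpha$, call
$y\in\dom f$ an \emph{$\alpha$-local minimizer} if $f(y)\le f(y+\alpha d)$
for all $d\in\{-1,0,1\}^{n}$.

\begin{theorem}[{\cite[Theorem 5.1]{MMTT19}}]\label{THprox}
For each $n$ there is a number $\beta_{n}\le(n+1)!$ such that every
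$\alpha$-local minimizer of an integrally convex function on $\ZZ^{n}$ lies
within $\ell_{\infty}$-distance $\beta_{n}(\alpha-1)$ of a minimizer.
\finbox
\end{theorem}

Their algorithm makes about $(12\beta_{n})^{n}\log_{2}K$ evaluations of $f$,
which is $2^{O(n^{2}\log n)}\log K$. They also point out that an exponential
dependence on $n$ cannot be avoided. This leaves two questions. How large is
the exponential cost? Does it have to be paid at every scale?

For wider classes of convex functions the answer to the second question is
yes. Lower bounds of the form $\Omega(2^{n}\log K)$ hold for integer convex
minimization with a separation oracle \cite{BO17} and with a comparison
oracle \cite{CGM19}. The upper bounds are products as well. For example,
Veselov, Gribanov, Zolotykh and Chirkov \cite{VGZC20} use
$2^{O(n^{2}\log n)}\log K$ comparisons at integer points. For an integrally
convex function one can also apply a cutting-plane method to the convex
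extension, an idea going back to \cite{FT90}; see \cite{Jia22} for efficient
methods when the minimizers are integral. This again gives a product, since
the number of cuts grows with $\log K$ and each cut costs exponentially many
evaluations.

We answer both questions. An algorithm is given a point $x_{0}\in\dom f$ and
may evaluate $f$ at integer points. It must return a minimizer. Only
evaluations are counted. For an integer $K\ge2$, let $Q(n,K)$ be the least
worst-case number of evaluations of a deterministic algorithm, over
integrally convex functions on $\ZZ^{n}$ whose effective domain has
$\ell_{\infty}$-diameter at most $K$. Let $Q_{\rm box}(n,K)$ be the same
quantity when the effective domain is an integer interval known to the
algorithm.

\begin{theorem}\label{THmain}
There is a polynomial $p$ such that, for all $n\ge1$ and $K\ge2$,
\begin{align}
\max(3^{n}-1,\ \log_{2}K-1)\ \le\ Q(n,K)
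 &\ \le\ 3^{n}+p(n)\,(2^{n}+\log_{2}K),\label{eqQ}\\
\max(2^{n},\ \log_{2}K-1)\ \le\ Q_{\rm box}(n,K)
 &\ \le\ p(n)\,(2^{n}+\log_{2}K).\label{eqQbox}
\end{align}
The algorithm attaining the upper bound \eqref{eqQ} does not need to know $K$.
\finbox
\end{theorem}

The contributions of this paper are as follows.
\begin{itemize}
\item
Theorem~\ref{THmain} determines both complexities up to a factor polynomial
in $n$, for all $K$. If $\log K\le c^{n}$ for a constant $c<3$, it gives the
asymptotically exact formula $Q(n,K)=(1+o(1))3^{n}$.

\item
The additive form separates integrally convex functions from
convex-extensible functions, which need $2^{n-1}(\log_{2}K-1)$ evaluations
even on a known box (Example~\ref{EXlines}).

\item
For a suitable $\alpha=2^{\poly(n)}$, a point that is optimal on its coset
of an $\alpha$-scaled lattice can be found with $\poly(n)\log K$ evaluations
(Theorem~\ref{THscaled}). This holds for every convex-extensible function,
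once we know feasible segments that are long in the directions concerned.

\item
For an integrally convex function on a box, $\poly(n)\log K$ evaluations
locate a minimizer to within distance $2^{\poly(n)}$
(Corollary~\ref{CObox}). Only the last $\poly(n)$ bits are hard to find.
\end{itemize}

The idea behind Theorem~\ref{THscaled} is the following. As long as a level
set is much wider than the lattice spacing, integer queries simulate a weak
membership oracle for it, and the ellipsoid method makes progress at
polynomial cost. When the level set becomes thin, algorithms in the style of
Lenstra \cite{Len83,VGZC20} branch over many parallel hyperplanes. We keep
only one of them. The result need not be a minimizer, but it is optimal with
respect to long steps, and Theorem~\ref{THprox} then places a minimizer
nearby. The tools are the oracle reductions of Gr\"otschel, Lov\'asz and
Schrijver \cite{GLS88}, reduced lattice bases \cite{LLL82}, and centerpoints,
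whose use in integer optimization we take from Basu and Oertel \cite{BO17}.

Section~\ref{SCic} collects basic facts. Section~\ref{SCprelim} proves the
lower bounds and treats minimization within a bounded distance.
Section~\ref{SCscaled} is devoted to scaled minimization, and
Section~\ref{SCopt} gives the algorithm. Section~\ref{SCconcl} lists what
remains open.

\section{Integrally Convex Functions}
\label{SCic}

For $u\in\RR^{n}$ let
$N(u)=\{z\in\ZZ^{n}\mid |z_{i}-u_{i}|<1\ (i=1,\ldots,n)\}$.
The \emph{local convex extension} of $f:\ZZ^{n}\to\RR\cup\{+\infty\}$ is
\[
\tilde f(u)=\min\Big\{\sum_{z\in N(u)}\lambda_{z}f(z)\ \Big|\
 \sum_{z\in N(u)}\lambda_{z}z=u,\ \sum_{z\in N(u)}\lambda_{z}=1,\
 \lambda_{z}\ge0\Big\},
\]
and $f$ is \emph{integrally convex} if $\tilde f$ is convex. A \emph{unit
cube} is a set $a+[0,1]^{n}$ with $a\in\ZZ^{n}$. On a unit cube, $\tilde f$
is the convex envelope of the values of $f$ at the $2^{n}$ vertices. It
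follows from the definition that a function whose effective domain lies in a
unit cube is integrally convex, and that integral convexity is preserved by
restriction to an integer interval.

From now on $D=\dom f$ is finite and nonempty, with $\ell_{\infty}$-diameter
at most $K$. We write $\overline D$ for its convex hull and $L$ for its
affine hull. The convex envelope $\bar f$ of $f$ is a polyhedral convex
function with effective domain $\overline D$. The function $f$ is
\emph{convex-extensible} if $\bar f=f$ on $\ZZ^{n}$. An integrally convex
function is convex-extensible, with $\bar f=\tilde f$.

\begin{theorem}[\cite{FT90}; {\cite[Theorem 3.21]{Mur03}}]\label{THlocal}
A $1$-local minimizer of an integrally convex function is a minimizer.
\finbox
\end{theorem}

The next observation accounts for the term $3^{n}$ in Theorem~\ref{THmain}.

\begin{lemma}\label{LMaff}
If $f$ is integrally convex and $x_{0}\in D$, then the set
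$D_{0}=\{x\in D\mid\|x-x_{0}\|_{\infty}\le1\}$ has affine hull $L$.
\end{lemma}

\begin{proof}
Let $x\in D$ and $w=x_{0}+(x-x_{0})/K$. Since $\tilde f(w)<+\infty$, the
point $w$ is a convex combination of points of $D\cap N(w)$. These lie in
$D_{0}$, because $\|w-x_{0}\|_{\infty}\le1$. Hence $w$, and with it $x$,
lies in the affine hull of $D_{0}$.
\end{proof}

\section{Preliminary Discussion on Evaluation Complexity}
\label{SCprelim}

\subsection{Lower bounds}

The following three examples prove the lower bounds in Theorem~\ref{THmain}.

\begin{example}[A hidden neighbor]\label{EXnbr}
Let $x_{0}=0$. Let $f_{0}$ be $0$ at the origin and $+\infty$ elsewhere. For
a nonzero $d\in\{-1,0,1\}^{n}$, let $f_{d}$ differ from $f_{0}$ only in
$f_{d}(d)=-1$. All these functions are integrally convex. An algorithm that
does not evaluate $d$ on input $f_{0}$ returns the same point for $f_{0}$ and
$f_{d}$, and is wrong for one of them. Hence $Q(n,K)\ge3^{n}-1$. Similarly,
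a randomized algorithm with success probability $2/3$ must evaluate each $d$
with probability at least $1/3$ on input $f_{0}$.
\finbox
\end{example}

\begin{example}[The unit cube]
Let $D=\{0,1\}^{n}$ and answer $0$ to every query in $D$. Suppose that some
$x\in D$ is never evaluated. Put $f(x)=1$ if $x$ is the output and $f(x)=-1$
otherwise, and put $f=0$ on the rest of $D$. The output is then wrong, so
$Q_{\rm box}(n,K)\ge2^{n}$.
\finbox
\end{example}

\begin{example}[Independent lines]\label{EXlines}
Let $D=\{0,1\}^{n-1}\times\{0,\ldots,K\}$. Each of the $2^{n-1}$ lines
parallel to the last axis is an edge of $\overline D$. So any choice of
univariate convex functions on these lines is convex-extensible.

Put $\varepsilon=1/(2K+4)$. On each line an adversary keeps an open interval
$(l,r)$ of undetermined points. Initially $l=-1$ and $r=K+1$, with the
fictitious value $1$ at both ends. The $t$-th query $x$ that falls inside the
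current interval receives the value $\varepsilon^{t}$. It replaces $l$ or
$r$, whichever leaves the longer interval, and the function is defined by
linear interpolation between $x$ and the end that it replaces.

A linear piece descending from a value $v$ has absolute slope between
$\varepsilon v$ and $v$, and it ends at a value at most $\varepsilon v$.
Hence the absolute slopes decrease towards the interval. For the same
reason, after $t$ such queries we may give any integer $x\in(l,r)$ a value in
$[0,\varepsilon^{t+1}]$ and interpolate, and the result is convex.

Suppose that the algorithm stops while some line has $r-l\ge3$. Put the value
$0$ at an integer point of that interval other than the output, and complete
all other lines with positive values. The output is then wrong. Since
$r-l\ge(K+2)/2^{t}$, every line needs $t\ge\log_{2}K-1$.

Thus convex-extensible functions need $2^{n-1}(\log_{2}K-1)$ evaluations. A
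convex function on a single line $\{0\}^{n-1}\times\{0,\ldots,K\}$ is
integrally convex, so both $Q(n,K)$ and $Q_{\rm box}(n,K)$ are at least
$\log_{2}K-1$.
\finbox
\end{example}

\subsection{Minimization within a bounded distance}
\label{SCnear}

In this subsection $f$ is integrally convex, and we assume that
\begin{equation}\label{eqknown}
\text{a set $D_{0}\subseteq D$ with affine hull $L$ is known, and no
coordinate is constant on $L$.}
\end{equation}
We show that a cutting plane then costs about $2^{n}$ evaluations, whatever
the dimension of $L$.

\begin{lemma}\label{LMcut}
Let $y\in D$, an integer $R\ge2$, and $u\in L$ with $\|u-y\|_{\infty}\le R$
be given. With $O(2^{n}\log(nR))$ evaluations one can find either
\begin{enumerate}
\item[\rm(i)] an affine function $\ell\le\tilde f$ and a point $z\in N(u)$
with $f(z)\le\ell(u)$, or
\item[\rm(ii)] an affine function $\ell$ with $\ell(x)<\ell(u)$ for all
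$x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the sets $\{x\in L\mid x_{i}=k\}$ with $k\in\ZZ$ \emph{walls}. By
\eqref{eqknown} they are hyperplanes of $L$. Choose a point $a\ne u$ in the
relative interior of the convex hull of $D_{0}\cup\{y\}$, with
$\|a-y\|_{\infty}<1$, such that $a$ lies on no wall and no point of $[a,u)$
lies on two distinct walls. This is possible, because $a$ has to avoid only
finitely many proper affine subspaces of $L$. The point $a$ is in the
relative interior of $\overline D$.

The walls divide $[a,u]$ into consecutive closed segments
$S_{1},\ldots,S_{m}$ with $m\le n(R+2)+1$. The relative interior of $S_{j}$
lies in the interior of a unit cube $T_{j}$. Evaluating $f$ at the vertices
of $T_{j}$ determines $\tilde f$ on $T_{j}$, and hence
$\overline D\cap T_{j}$. Write $\overline D\cap[a,u]=[a,u^{*}]$. By binary
search find the last $j$ such that the first endpoint of $S_{j}$ lies in
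$\overline D$. Evaluate $T_{j}$, and also $T_{j-1}$ if $j\ge2$. In total
$O(\log m)$ cubes are evaluated, and $u^{*}$ is now known.

Suppose that $u^{*}\ne u$. Then $u^{*}$ is either in the relative interior of
$S_{j}$, or is the common endpoint of $S_{j-1}$ and $S_{j}$ and lies on
exactly one wall. In both cases the evaluated cubes cover a neighborhood of
$u^{*}$ in $L$. So we know the tangent cone of the polytope $\overline D$ at
$u^{*}$. This cone does not contain $u-u^{*}$, and a separating linear
function gives (ii).

Suppose that $u^{*}=u$, so that $j=m$. Choose $v$ in the relative interior of
$S_{m}$, so close to $u$ that $\tilde f$ is finite and affine on the segment
$[2v-u,u]\subseteq S_{m}$. Let $\ell$ be an affine function with
$\ell\le\tilde f$ on $T_{m}$ and $\ell(v)=\tilde f(v)$. Since $v$ is interior
to $T_{m}$ and $\tilde f$ is convex, $\ell\le\tilde f$ everywhere. On
$[2v-u,u]$ the difference $\tilde f-\ell$ is affine and nonnegative, and it
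vanishes at the midpoint. Hence $\ell(u)=\tilde f(u)$. All points of $N(u)$
are vertices of $T_{m}$, and the best of them satisfies
$f(z)\le\tilde f(u)$. This gives (i).
\end{proof}

\begin{proposition}\label{PRnear}
Given $y\in D$ and an integer $R\ge2$, a minimizer of $f$ over
$B=\{x\in\ZZ^{n}\mid\|x-y\|_{\infty}\le R\}$ can be found with
$O(2^{n}n^{2}\log R\,\log(nR))$ evaluations.
\end{proposition}

\begin{proof}
We maintain a set $X$ of candidates, initially $B\cap L$, and an incumbent in
$B$, initially $y$. By the centerpoint theorem \cite[Section 1.4]{Mat02}, the
convex hull of $X$ contains a point $u$ such that every closed half-space
containing $u$ contains at least $|X|/(n+1)$ points of $X$. Apply
Lemma~\ref{LMcut} to $u$. In case (i) we have $z\in B$, and $z$ replaces the
incumbent if it is better. In both cases delete from $X$ all points $x$ with
$\ell(x)\ge\ell(u)$.

A deleted point satisfies $f(x)\ge\ell(x)\ge\ell(u)\ge f(z)$ in case (i), and
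$f(x)=+\infty$ in case (ii). So no deleted point is better than the
incumbent. Each step multiplies $|X|$ by at most $1-1/(n+1)$, and initially
$|X|\le(2R+1)^{n}$. After $O(n^{2}\log R)$ steps $X$ is empty and the
incumbent is optimal in $B$.
\end{proof}

Taking $R=K$ already gives an algorithm, but its cost is a product. We shall
use Proposition~\ref{PRnear} only for a value of $R$ that depends on $n$
alone.

\section{Scaled Minimization with Polynomially Many Evaluations}
\label{SCscaled}

\subsection{Main result}

\begin{theorem}\label{THscaled}
There are a polynomial $q$ and positive integers
$\alpha=\alpha(n)\le2^{q(n)}$ with the following property. Let $f$ be
convex-extensible. Suppose that we are given linearly independent vectors
$d_{1},\ldots,d_{r}\in\ZZ^{n}$ spanning a subspace $U$, and points
$y_{1},\ldots,y_{r}$ in one translate $A$ of $U$, such that
\[
y_{j}\in D,\qquad y_{j}+\alpha d_{j}\in D\qquad(j=1,\ldots,r).
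\]
Then with at most $q(n)\log_{2}K$ evaluations one can find $y\in A\cap D$
with
\begin{equation}\label{eqscaled}
f(y)\le f(y+\alpha d)\qquad(\forall\,d\in U\cap\ZZ^{n}).
\end{equation}
The function values are used only in comparisons, and $K$ need not be known.
\finbox
\end{theorem}

\begin{corollary}\label{CObox}
If $f$ is integrally convex and $D$ is a given integer interval, then
$q(n)\log_{2}K$ evaluations suffice to find a point within
$\ell_{\infty}$-distance $(n+1)!\,2^{q(n)}$ of a minimizer.
\end{corollary}

\begin{proof}
Take as $d_{j}$ the unit vectors along the sides of $D$ of length at least
$\alpha$, and take the least point of $D$ as every $y_{j}$. Let $y$ be the
point given by Theorem~\ref{THscaled}, or the least point if there is no such
side. A step $\alpha d$ that moves along a shorter side leaves $D$. So $y$ is
an $\alpha$-local minimizer, and Theorem~\ref{THprox} applies.
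\end{proof}

\subsection{Tools for the proof}

Let $A$ be an affine subspace of dimension $r\ge1$, with direction space $U$,
that is affinely spanned by its integer points. Put $\Lambda=U\cap\ZZ^{n}$.
Ellipsoids in $A$ are $r$-dimensional, and $\vol$ denotes $r$-dimensional
Euclidean volume. For an ellipsoid $E$, we write $tE$ for its dilation by
$t$ about its center, and $\|\cdot\|_{E}$ for the norm on $U$ in which $E$ is
a ball of radius $1$. The \emph{mesh} of $E$ is the covering radius
\[
\mu(E)=\max_{u\in A}\ \min_{z\in A\cap\ZZ^{n}}\|u-z\|_{E}.
\]
We use two elementary properties:
\begin{align}
&E_{1}\subseteq tE_{2}\ \Longrightarrow\ \mu(E_{2})\le t\,\mu(E_{1}),
\label{eqmono}\\
&\mu(E)\le1\ \Longrightarrow\ \vol(E)\ge\det\Lambda\ge1.
\label{eqvol}
\end{align}
The second holds because the $\Lambda$-translates of $E$ then cover $A$, and
$\Lambda$ consists of integer vectors.

\begin{lemma}\label{LMlll}
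For an ellipsoid $E$ in $A$ there is a hyperplane $U'$ of $U$, spanned by
integer vectors, such that
\begin{enumerate}
\item[\rm(1)] $\|d\|_{E}\ge2^{-n}\mu(E)$ for all $d\in\Lambda\setminus U'$;
\item[\rm(2)] every point of $U'$ is within $\|\cdot\|_{E}$-distance
$2^{n}\mu(E)$ of $U'\cap\ZZ^{n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_{1},\ldots,b_{r}$ be a basis of $\Lambda$ that is reduced for
$\|\cdot\|_{E}$ in the sense of \cite{LLL82}. Its Gram--Schmidt vectors
satisfy $\|b_{j}^{*}\|_{E}^{2}\le2^{r-j}\tau^{2}$, where
$\tau=\|b_{r}^{*}\|_{E}$. Let $U'$ be spanned by $b_{1},\ldots,b_{r-1}$. The
lattice $\Lambda$ lies on translates of $U'$ spaced $\tau$ apart. Hence
$\|d\|_{E}\ge\tau$ for $d\in\Lambda\setminus U'$, and $\mu(E)\ge\tau/2$.
Rounding along the Gram--Schmidt vectors shows that the covering radii of
$\Lambda$ in $U$ and of $U'\cap\ZZ^{n}$ in $U'$ are at most
$\frac12(\sum_{j}\|b_{j}^{*}\|_{E}^{2})^{1/2}\le2^{r/2-1}\tau$.
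Both claims follow.
\end{proof}

Next we recall two results on the ellipsoid method. Write $B(a,\rho)$ for a
closed Euclidean ball in $\RR^{r}$, and put $\kappa=2n^{2}$. A
\emph{$\delta$-membership oracle} for a convex body $C\subseteq\RR^{r}$
answers a query $u$ with a true statement, either
``$\dist(u,C)\le\delta$'' or ``$B(u,\delta)\not\subseteq C$''.

\begin{theorem}[{\cite[Theorems 4.3.2, 4.4.4, 4.6.1]{GLS88}}]\label{THgls}
There is a polynomial $P$ with the following property. Let $r\le n$ and
$0<\rho,\varepsilon<1$, and put
$m=P(n+\log_{2}(1/\rho)+\log_{2}(1/\varepsilon))$. Let $C\subseteq\RR^{r}$ be
a convex body with $B(a,\rho)\subseteq C\subseteq B(0,1)$, where $a$ and
$\rho$ are known. With at most $m$ calls to a $2^{-m}$-membership oracle one
can do each of the following.
\begin{enumerate}
\item[\rm(a)] Given $u\in B(0,1)$ with $\dist(u,C)>\varepsilon$, find a unit
vector $g$ such that $g^{\top}x\le g^{\top}u+\varepsilon$ for all $x\in C$.
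\item[\rm(b)] Find an ellipsoid $E$ with $\kappa^{-1}E\subseteq C\subseteq E$.
\finbox
\end{enumerate}
\end{theorem}

In \cite{GLS88} the data are rational, and the inequality in (a) is stated
only for points $x$ with $B(x,\varepsilon)\subseteq C$. The form above follows
by rounding $a$ and $u$ and working with an accuracy $\varepsilon'$ of order
$\varepsilon\rho$. Indeed, every point of $C$ is within distance
$2\varepsilon'/\rho$ of a point $x$ with $B(x,\varepsilon')\subseteq C$. The
ratio given there for (b) is $(r+1)\sqrt r\le\kappa$. For $r=1$ both tasks
are binary searches.

\begin{lemma}[Shallow cut {\cite[Section 3.3]{GLS88}}]\label{LMshallow}
For a unit vector $g\in\RR^{r}$, the set
$\{x\in B(0,1)\mid g^{\top}x\le1/(2r)\}$ is contained in an explicit
ellipsoid of volume at most $e^{-1/(20r)}\vol(B(0,1))$.
\finbox
\end{lemma}

The link between these results and integer queries is as follows. For
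$\lambda\in\RR$ let
\[
C_{\lambda}=\{x\in A\mid\bar f(x)\le\lambda\}.
\]
This is a polytope, and $\vol(C_{\lambda})\le(nK)^{n}$ because its Euclidean
diameter is at most $\sqrt n\,K$.

\begin{lemma}\label{LMoracle}
Let $E$ be an ellipsoid in $A$ with $\mu(E)\le\delta$. In coordinates in
which $E=B(0,1)$, a call to a $\delta$-membership oracle for
$C_{\lambda}\cap E$ can be answered with one evaluation of $f$.
\end{lemma}

\begin{proof}
Given $u$, take $z\in A\cap\ZZ^{n}$ with $\|u-z\|_{E}\le\delta$. Since
$\bar f(z)=f(z)$, one evaluation decides whether $z\in C_{\lambda}\cap E$. If
so, the first answer is true. If not, the second is.
\end{proof}

\subsection{Proof of Theorem \ref{THscaled}}

We first fix the constants. Put
\[
M=4n\kappa^{n},\qquad s=\frac1{16n},\qquad\eta=(32n^{2})^{-n},\qquad
\varepsilon=\frac{s\eta}{2},\qquad\rho=\min(\eta,1/M).
\]
Let $m$ be the number that Theorem~\ref{THgls} assigns to $n,\rho,\varepsilon$.
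It is polynomial in $n$. Define
\begin{equation}\label{eqtheta}
\theta_{0}=\min(2^{-m},\eta/4),\qquad
\theta_{r}=\frac{\eta}{2^{n+2}}\,\theta_{r-1}\quad(1\le r\le n),\qquad
\alpha=\Big\lceil\frac{2^{n+1}}{\theta_{n}}\Big\rceil .
\end{equation}
Then $\log\alpha$ is polynomial in $n$. The theorem is reduced to the
following statement.

\begin{proposition}\label{PRscaled}
Let $\dim A=r\ge1$. Suppose that we are given a value $\lambda$ of $f$ and an
ellipsoid $I_{0}\subseteq C_{\lambda}$ with $\mu(I_{0})\le\theta_{r}$. Then
with $O(r\,m\,n^{2}\log(nK)+r\,n^{3}\log(nK))$ evaluations one can find
$y\in A\cap\ZZ^{n}$ satisfying $f(y)\le\lambda$ and \eqref{eqscaled}.
\finbox
\end{proposition}

To derive Theorem~\ref{THscaled}, let $\lambda$ be the largest of the values
$f(y_{j})$ and $f(y_{j}+\alpha d_{j})$. By convexity, $C_{\lambda}$ contains
the parallelepiped $\frac1r\sum_{j}[y_{j},y_{j}+\alpha d_{j}]$. If $b$ is its
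center, it contains the ellipsoid
\[
I_{0}=\Big\{b+\frac{\alpha}{2r}\sum_{j}t_{j}d_{j}\ \Big|\
\sum_{j}t_{j}^{2}\le1\Big\}.
\]
In the norm of $I_{0}$ the integer vectors $d_{j}$ are orthogonal and have
length $2r/\alpha$. Hence
$\mu(I_{0})\le r^{3/2}/\alpha\le2^{n+1}/\alpha\le\theta_{r}$, and
Proposition~\ref{PRscaled} applies.

\medskip
We prove Proposition~\ref{PRscaled} by induction on $r$, in three stages.

\paragraph{Stage 1: Enclosing the level set.}
We maintain an ellipsoid $I\subseteq C_{\lambda}$ with
$I_{0}\subseteq\kappa I$. Initially $I=I_{0}$. Let $C'=C_{\lambda}\cap MI$.
By \eqref{eqmono} we have $\mu(MI)\le\kappa\mu(I_{0})/M\le\theta_{0}$. In the
norm of $MI$, the body $C'$ contains a ball of radius $1/M\ge\rho$. So
Lemma~\ref{LMoracle} and Theorem~\ref{THgls}(b) give, with $m$ evaluations,
an ellipsoid $E$ with
\[
\kappa^{-1}E\subseteq C'\subseteq E .
\]
Since $I_{0}\subseteq\kappa I\subseteq MI$, we have
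$I_{0}\subseteq C'\subseteq E$. If $\vol(\kappa^{-1}E)\ge2\vol(I)$, replace
$I$ by $\kappa^{-1}E$ and repeat. This preserves $I_{0}\subseteq\kappa I$.
By \eqref{eqvol} and the bound on $\vol(C_{\lambda})$, there are
$O(n\log(nK))$ repetitions.

When the test fails, $C_{\lambda}\subseteq MI$. For otherwise $C'$ would
contain a point at $\|\cdot\|_{I}$-distance $M$ from the center of $I$. It
would then contain a cone of height $M$ over a central section of $I$. The
volume of this cone is at least $M\vol(I)/(2r)$, which would give
$\vol(\kappa^{-1}E)\ge M\vol(I)/(2r\kappa^{r})\ge2\vol(I)$.

Thus Stage 1 ends with
$\kappa^{-1}E\subseteq C_{\lambda}\subseteq E$ and
$\mu(E)\le\mu(I_{0})\le\theta_{r}$.

\paragraph{Stage 2: Lowering the level.}
We now decrease $\lambda$ and maintain two ellipsoids with
\begin{equation}\label{eqinv}
I\subseteq C_{\lambda}\subseteq E,\qquad\vol(I)\ge\eta\vol(E).
\end{equation}
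This holds initially with $I=\kappa^{-1}E$. In the norm of $E$, the semi-axes
of $I$ are at most $1$ and their product is at least $\eta$. So \eqref{eqinv}
always provides a known ball $B(a,\eta)\subseteq C_{\lambda}$ in that norm.

The following step is repeated as long as $\mu(E)\le\theta_{r}$. Use
coordinates in which $E=B(0,1)$, with orthonormal basis
$e_{1},\ldots,e_{r}$. Let $z_{0}$ and $z_{\pm1},\ldots,z_{\pm r}$ be points
of $A\cap\ZZ^{n}$ nearest to $0$ and to $\pm se_{1},\ldots,\pm se_{r}$,
respectively. Let $X$ be the convex hull of the $2r$ points $z_{\pm j}$. In
every unit direction the support function of $X$ is at least
$s/\sqrt r-\mu(E)$, and $\mu(E)\le1/(128n^{2})$. Hence $X$ contains the ball
$B(0,1/(32n^{2}))$, and $z_{0}$ is an interior point of $X$.

Evaluate $f$ at these $2r+1$ points, and let $z$ be one of the $z_{\pm j}$
with the largest value. There are three cases.

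\begin{enumerate}
\item
$f(z)\le\lambda$ and $f(z_{0})\ge f(z)$. The convex function $\bar f$ attains
its maximum over $X$ at an interior point, so it is constant on $X$. Hence
$z_{0}$ is a local, and therefore a global, minimizer of $\bar f$ on $A$.
Return $y=z_{0}$.

\item
$f(z)\le\lambda$ and $f(z_{0})<f(z)$. Set $\lambda:=f(z)$ and
$I:=B(0,1/(32n^{2}))$. Then $I\subseteq X\subseteq C_{\lambda}$, so
\eqref{eqinv} still holds. The point $z$ is not interior to $C_{\lambda}$,
because $\bar f>\lambda$ beyond $z$ on the ray from $z_{0}$ through $z$.

\item
$f(z)>\lambda$. Then $z\notin C_{\lambda}$, and we leave $\lambda$ and $I$
unchanged.
\end{enumerate}

In Cases 2 and 3 there is a unit vector $h$ with $h^{\top}x\le h^{\top}z$ for
all $x\in C_{\lambda}$. We do not need to know $h$. Take
$B(a,\eta)\subseteq C_{\lambda}$ and put $u=z+s(z-a)$. Since
$h^{\top}(z-a)\ge\eta$, we have
$\dist(u,C_{\lambda})\ge s\eta>\varepsilon$. Moreover $\|z\|\le2s$ and
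$\|a\|\le1$ give $\|u\|\le4s$. By Lemma~\ref{LMoracle} and
Theorem~\ref{THgls}(a), $m$ evaluations yield a unit vector $g$ with
\[
g^{\top}x\le4s+\varepsilon\le\frac1{2r}\qquad(x\in C_{\lambda}).
\]
Replace $E$ by the ellipsoid of Lemma~\ref{LMshallow}. This preserves
\eqref{eqinv}. The new ellipsoid contains half of the old one, and hence a
ball of radius $1/2$. By \eqref{eqmono} the mesh at most doubles.

At the start of Stage 2 we have $\vol(E)\le(\kappa nK)^{n}$. Before each step
we have $\vol(E)\ge1$ by \eqref{eqvol}. Hence there are $O(n^{2}\log(nK))$
steps, each with at most $m+2n+1$ evaluations. Unless Case 1 occurs, Stage 2
ends with \eqref{eqinv} and
\begin{equation}\label{eqexit}
\theta_{r}<\mu(E)\le2\theta_{r}.
\end{equation}

\paragraph{Stage 3: Keeping one hyperplane.}
All balls are taken in the norm of the final $E$. Let $U'$ be given by
Lemma~\ref{LMlll}. Take $B(a,\eta)\subseteq C_{\lambda}$, and let
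$w\in A\cap\ZZ^{n}$ be nearest to $a$. Then
$\|w-a\|_{E}\le2\theta_{r}\le\eta/2$, so
$B(w,\eta/2)\subseteq C_{\lambda}$. Put $A'=w+U'$.

If $r=1$, let $y=w$. If $r\ge2$, consider the ellipsoid
$I'=A'\cap B(w,\eta/2)$ in $A'$. By Lemma~\ref{LMlll}(2), \eqref{eqexit} and
\eqref{eqtheta}, its mesh in $A'$ is at most
\[
2^{n}\cdot2\theta_{r}\cdot\frac2\eta=\theta_{r-1}.
\]
Apply the induction hypothesis to $A'$, $\lambda$ and $I'$ to obtain $y$. In
both cases $f(y)\le\lambda$, and \eqref{eqscaled} holds for all
$d\in U'\cap\ZZ^{n}$.

It remains to consider $d\in\Lambda\setminus U'$. By Lemma~\ref{LMlll}(1),
\eqref{eqexit} and \eqref{eqtheta},
\[
\|\alpha d\|_{E}>\alpha\,2^{-n}\theta_{r}\ge2 .
\]
Since $y\in C_{\lambda}\subseteq E$, the point $y+\alpha d$ lies outside $E$,
and hence outside $C_{\lambda}$. Therefore $f(y+\alpha d)>\lambda\ge f(y)$.

Stages 1 and 2 use $O((m+n)n^{2}\log(nK))$ evaluations, and the recursion has
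depth at most $r$. This proves Proposition~\ref{PRscaled} and
Theorem~\ref{THscaled}.
\qed

\section{Optimization of Integrally Convex Functions}
\label{SCopt}

Theorem~\ref{THscaled} needs long feasible segments, and these are not part
of the input. The algorithm below discovers them one at a time. In each round
it searches near the current point. If the search does not produce a
minimizer, the proximity theorem guarantees a long descending step, and the
direction of this step is independent of all those found before.

We begin with the stopping rule. Let $\alpha=\alpha(n)$ be as in
Theorem~\ref{THscaled}, and put $R=(n+1)!\,\alpha$. For $y,z\in\ZZ^{n}$
define
\[
\Delta(y,z)=\{d\in\ZZ^{n}\mid d_{i}\in\{0,\sgn(z_{i}-y_{i})\}\
(i=1,\ldots,n)\}.
\]
This set has at most $2^{n}$ elements.

\begin{lemma}\label{LMstop}
Let $f$ be integrally convex and $y\in D$. Let $z$ minimize $f$ over
$B=\{x\in\ZZ^{n}\mid\|x-y\|_{\infty}\le R\}$. If $f(y)\le f(y+\alpha d)$ for
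all $d\in\Delta(y,z)$, then $z$ is a minimizer of $f$.
\end{lemma}

\begin{proof}
Let $g$ be the restriction of $f$ to the smallest integer interval containing
$y$ and $z$. It is integrally convex. For
$d\in\{-1,0,1\}^{n}\setminus\Delta(y,z)$ the point $y+\alpha d$ is outside
this interval. Hence $y$ is an $\alpha$-local minimizer of $g$. By
Theorem~\ref{THprox}, $g$ has a minimizer $z'$ with
$\|z'-y\|_{\infty}\le(n+1)!\,(\alpha-1)\le R-1$. Since $f(z')\le f(z)$, the
point $z'$ also minimizes $f$ over $B$, and $B$ contains all neighbors of
$z'$. By Theorem~\ref{THlocal}, $z'$ is a minimizer of $f$. So is $z$, because
$f(z)=f(z')$.
\end{proof}

\medskip\noindent
\textbf{Minimization algorithm for integrally convex functions}
\begin{description}
\item[\rm S0:]
Evaluate $f$ on $x_{0}+\{-1,0,1\}^{n}$ to obtain the set $D_{0}$ of
Lemma~\ref{LMaff}. If $D_{0}=\{x_{0}\}$, return $x_{0}$. Otherwise delete the
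coordinates that are constant on $D_{0}$, and let $n$ denote the number of
remaining ones. Set $r:=0$ and $y:=x_{0}$.

\item[\rm S1:]
By Proposition~\ref{PRnear}, find a minimizer $z$ of $f$ over
$\{x\in\ZZ^{n}\mid\|x-y\|_{\infty}\le R\}$.

\item[\rm S2:]
Evaluate $f(y+\alpha d)$ for all $d\in\Delta(y,z)$. If none of these values is
smaller than $f(y)$, return $z$.

\item[\rm S3:]
Otherwise take $d\in\Delta(y,z)$ with $f(y+\alpha d)<f(y)$, and set $r:=r+1$,
$d_{r}:=d$ and $y_{r}:=y$. Apply Theorem~\ref{THscaled} to
$d_{1},\ldots,d_{r}$ and $y_{1},\ldots,y_{r}$. Replace $y$ by its output and
go to S1.
\end{description}

We first verify correctness. By Lemma~\ref{LMaff}, the deleted coordinates
are constant on $D$. So the function of the remaining variables is integrally
convex, and \eqref{eqknown} holds. Let $U_{r}$ be the span of
$d_{1},\ldots,d_{r}$. We claim that at the start of S1:
\begin{itemize}
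\item the vectors $d_{1},\ldots,d_{r}$ are linearly independent;
\item the points $y$, $y_{j}$ and $y_{j}+\alpha d_{j}$ $(1\le j\le r)$ lie in
$D\cap(x_{0}+U_{r})$;
\item $f(y)\le f(y+\alpha d)$ for all $d\in U_{r}\cap\ZZ^{n}$.
\end{itemize}
This is trivial for $r=0$. By the third property, the vector chosen in S3 is
not in the span of the earlier ones. Hence Theorem~\ref{THscaled} applies with
$A=x_{0}+U_{r}$ for the new value of $r$, and it restores all three
properties. In particular S3 is executed at most $n$ times. The algorithm
therefore stops, and its output is a minimizer by Lemma~\ref{LMstop}.

We now count evaluations. Step S0 makes $3^{n}$. Steps S1 and S2 are executed
at most $n+1$ times. Since $\log R$ is polynomial in $n$, each execution makes
$2^{n}\poly(n)$ evaluations, independently of $K$. The executions of S3 make
at most $n\,q(n)\log_{2}K$ evaluations in total. No step uses the value of
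$K$. This proves the upper bound in \eqref{eqQ}.

If $D$ is a given integer interval, we take $D_{0}=D$ and omit the evaluations
in S0. This proves the upper bound in \eqref{eqQbox}, and completes the proof
of Theorem~\ref{THmain}.
\qed

\section{Concluding Remarks}
\label{SCconcl}

We have not improved the proximity bound of Theorem~\ref{THprox}. What the
proof shows is that its size hardly matters for the evaluation complexity of
minimization: the coefficient $\beta_{n}$ enters only through $\log\beta_{n}$.
Some proximity property is nevertheless essential. The functions of
Example~\ref{EXlines} satisfy Theorem~\ref{THscaled}, yet they need
$\Omega(2^{n}\log K)$ evaluations.

Theorem~\ref{THmain} concerns the number of evaluations. We make no claim
about the computation between evaluations, which in
Proposition~\ref{PRnear} includes finding centerpoints of large sets. We have
also not optimized the polynomial $p$. It would be of interest to determine
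the best coefficient of $\log K$, and to decide whether the distance in
Corollary~\ref{CObox} can be made polynomial in $n$.

\begin{thebibliography}{99}

\bibitem{BO17}
A. Basu and T. Oertel:
Centerpoints: a link between optimization and convex geometry,
\emph{SIAM Journal on Optimization} \textbf{27} (2017), 866--889.

\bibitem{CGM19}
A. Yu. Chirkov, D. V. Gribanov, D. S. Malyshev, P. M. Pardalos,
S. I. Veselov and N. Yu. Zolotykh:
On the complexity of quasiconvex integer minimization problem,
\emph{Journal of Global Optimization} \textbf{73} (2019), 761--788;
arXiv:1807.02790.

\bibitem{FT90}
P. Favati and F. Tardella:
Convexity in nonlinear integer programming,
\emph{Ricerca Operativa} \textbf{53} (1990), 3--44.

\bibitem{GLS88}
M. Gr\"otschel, L. Lov\'asz and A. Schrijver:
\emph{Geometric Algorithms and Combinatorial Optimization},
Springer, 1988.

\bibitem{Jia22}
H. Jiang:
Minimizing convex functions with rational minimizers,
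arXiv:2007.01445.

\bibitem{LLL82}
A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz:
Factoring polynomials with rational coefficients,
\emph{Mathematische Annalen} \textbf{261} (1982), 515--534.

\bibitem{Len83}
H. W. Lenstra, Jr.:
Integer programming with a fixed number of variables,
\emph{Mathematics of Operations Research} \textbf{8} (1983), 538--548.

\bibitem{Mat02}
J. Matou\v{s}ek:
\emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{MMTT19}
S. Moriguchi, K. Murota, A. Tamura and F. Tardella:
Scaling, proximity, and optimization of integrally convex functions,
\emph{Mathematical Programming} \textbf{175} (2019), 119--154;
arXiv:1703.10705.

\bibitem{Mur03}
K. Murota:
\emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{MT23}
K. Murota and A. Tamura:
Recent progress on integrally convex functions,
\emph{Japan Journal of Industrial and Applied Mathematics} \textbf{40} (2023),
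1445--1499.

\bibitem{VGZC20}
S. I. Veselov, D. V. Gribanov, N. Yu. Zolotykh and A. Yu. Chirkov:
A polynomial algorithm for minimizing discrete convic functions in fixed
dimension,
\emph{Discrete Applied Mathematics} \textbf{283} (2020), 11--19.

\end{thebibliography}

\end{document}
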